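\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Variable Groups with Preferences over Agents and Goods:\\ Breaking the Discrepancy Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair allocation with variable groups when agents care about who is in their group as well as about the goods that it receives.
There are $n$ agents, to be split into $k$ groups of equal size, and each agent has an additive utility in which every other agent and every good is worth at most~$1$.
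Discrepancy theory yields an outcome with envy $O(\sqrt n)$, and this is optimal in general.
We show that the $\sqrt n$ barrier can be broken when the utilities between agents are symmetric, as in a friendship network: for every fixed prime power $k$ and any number of goods, there is an outcome with envy $\widetilde O(n^{2/5})$.
The proof applies Lusternik--Schnirelmann theory to the saddle points of a potential function.
We also show that polynomial envy is unavoidable: for every fixed $k\ge2$, there are unweighted friendship graphs in which every partition has envy $\Omega(n^{1/4})$.
This answers a question of Li, Micha, Nikolov, and Shah, and shows that a conjecture of Bollob\'as and Scott on graph bisections fails by a polynomial margin.
\end{abstract}

\section{Introduction}

When a school forms classes or a company forms teams, it decides at the same time who works with whom and which resources each group gets.
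The \emph{variable-group} model of \citet{KSV20} captures one side of this task: the allocator chooses a partition of the agents into groups of prescribed sizes, along with an allocation of indivisible goods to the groups.
\citet{GIMS25} showed that the freedom to choose the partition is very powerful.
An outcome that is envy-free up to one good (EF1) always exists, whereas with fixed groups the unavoidable envy grows as $\Theta(\sqrt n)$ in the number $n$ of agents \citep{MS22}.

In that model, agents are indifferent to the other members of their group.
G\"olz et al.\ closed their paper by asking what can be guaranteed when agents have preferences over both agents and goods.
The question is difficult even without goods.
\citet{LMNS23} considered partitioning a friendship graph into $k$ groups of equal size, where each agent wants to be with as many friends as possible.
They obtained envy $O(\sqrt{(n/k)\log k})$ via discrepancy theory, and asked whether a constant (indeed,~$2$) suffices.

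For two groups, this is an older problem in graph theory.
\citet{BS02} conjectured that every graph has a bisection in which each vertex $v$ has at least $(d(v)-1)/2$ neighbors in the opposite part.
\citet{JMYY19} found counterexamples and proposed the amended bound $\lfloor (d(v)-1)/2\rfloor$.
After passing to the complement graph, both statements assert that some bisection has bounded envy.

The discrepancy approach makes every agent nearly indifferent among all groups.
This cannot be done with error below $\sqrt n$, but it is also more than envy-freeness demands, and it ignores the fact that friendship is mutual.
In this paper, we ask whether $\sqrt n$ is a real barrier, and whether the constant guarantee of the goods-only model survives.
For symmetric utilities, the answer to both questions is no.

\subsection{Our Results}

Throughout, the number of groups $k$ is fixed, the groups have equal sizes, and each agent or good has an additive value in $[0,1]$ to each agent.

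In Section~\ref{sec:upper}, we prove our main result.
If the utilities between agents are symmetric and $k$ is a prime power, there is always an outcome with envy $O(n^{2/5}\log^{3/10}n)$, regardless of the number of goods (Theorem~\ref{thm:upper}).
To our knowledge, no bound of order $o(\sqrt n)$ was previously known, even for two groups, no goods, and an unweighted graph.

In Section~\ref{sec:lower}, we show that for every $k\ge 2$, there are unweighted friendship graphs in which every outcome has envy $\Omega(n^{1/4})$ (Theorem~\ref{thm:lower}).
This answers the question of \citet{LMNS23} in the negative, and it refutes the Bollob\'as--Scott conjecture even if an additive error of $o(n^{1/4})$ is allowed (Corollary~\ref{cor:bisection}).
The exponents $1/4$ and $2/5$ do not match, and we leave the exact exponent open.

Finally, in Section~\ref{sec:general}, we show that without symmetry the optimal guarantee is $\Theta(\sqrt n)$ (Theorem~\ref{thm:general}).
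Hence, preferences over agents raise the unavoidable envy from constant to polynomial, and symmetry lowers it by a polynomial factor.

\subsection{Further Related Work}

Hedonic games with fixed coalition sizes were studied by \citet{BMM22}.
\citet{DEIKS25} considered further fairness notions for partitions of friendship graphs, and \citet{SV26} studied approximate envy-freeness together with the core.
If the groups only need to be nonempty, constant envy is attainable for two groups by a theorem of \citet{Stiebitz96}, so the difficulty lies in the size constraint.
For bisections, \citet{MW25} showed that every vertex can keep a $1/4-o(1)$ fraction of its neighbors, and \citet{FKNSS22} studied random graphs.
The bound $\Theta(\sqrt n)$ also arises in fair division with externalities \citep{CDNS26}.

Our upper bound draws on several known ideas.
Symmetric hedonic games have a potential function \citep{BJ02}.
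In Lusternik--Schnirelmann theory, the coincidence of two minimax levels forces a topologically large set of critical points \citep{Rabinowitz86}; we use a quantitative version of this principle, based on the cohomological index of \citet{FH88}.
Finding a solution with few fractional elements by topological means and then rounding it randomly is the strategy of \citet{HMMS25} and \citet{DF25} for non-additive discrepancy.
Our lower bound uses the standard Hadamard example from discrepancy theory and, like the counterexamples of \citet{JMYY19}, classes of vertices with identical neighborhoods.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$.
Let $N$ be a set of $n$ agents, where $k$ divides $n$, and let $M$ be a finite (possibly empty) set of goods.
The members of $V=N\cup M$ are called \emph{elements}.
Each agent $a$ has a value $u_a(v)\in[0,1]$ for each element $v$, with $u_a(a)=0$, and we let $u_a(S)=\sum_{v\in S}u_a(v)$.
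The utilities are \emph{symmetric} if $u_a(b)=u_b(a)$ for all $a,b\in N$; no condition is imposed on the values of goods.
A \emph{friendship graph} is a symmetric instance with $M=\emptyset$ and values in $\{0,1\}$.

An \emph{outcome} consists of a partition $(C_1,\dots,C_k)$ of $N$ into groups of size $n/k$ and a partition $(A_1,\dots,A_k)$ of $M$.
The \emph{envy} of an agent $a\in C_i$ is
\[
\max_{j\in[k]}u_a(C_j\cup A_j)-u_a(C_i\cup A_i),
\]
and the envy of an outcome is the largest envy of any agent.
For values in $\{0,1\}$, envy at most $c$ means that any envy can be eliminated by removing at most $c$ elements from the envied group and its bundle.
\citet{LMNS23} let an agent replace a member of the other group, which changes the envy by at most~$1$.
Equal sizes are the natural requirement here: if everyone is friends with everyone, the envy is at least the difference between the group sizes.

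Constants in asymptotic notation may depend on $k$, but not on $|M|$.
We let $W=\{z\in\R^k\mid\sum_i z_i=0\}$, write $\bar z$ for the orthogonal projection of $z\in\R^k$ onto $W$, and use $\|\cdot\|$ for the Euclidean norm.

\section{Symmetric Utilities: Beating the Discrepancy Bound}
\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $k$ be a fixed prime power.
Every instance with symmetric utilities has an outcome with envy $O(n^{2/5}\log^{3/10}n)$.
\end{theorem}

A local maximum of the usual potential function has no envy, but its groups may have the wrong sizes.
We therefore search among the saddle points as well.
Roughly speaking, a saddle point with $t$ unstable directions has $O(t)$ fractional elements, so it can be rounded with error $\widetilde O(\sqrt t)$.
The minimax levels numbered $t$ to $2t$ lie in a range of length $O(n^2/\sqrt t)$.
On the other hand, if no point with envy $O(\mu)$ has equal group sizes, then consecutive levels are at least $\mu^2$ apart.
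This is impossible once $\mu$ exceeds a constant times $n/t^{3/4}$, and taking $t\approx n^{4/5}$ balances the two errors.

Fix an integer $t\in[n]$, to be chosen at the end, and set
\[
r=4kt,\qquad \gamma=6\sqrt r,\qquad \mu=\frac{4kn}{t^{3/4}}.
\]

\subsection{The Potential Function}

Let $Q=(\Delta^{k-1})^V$, where $\Delta^{k-1}\subseteq\R^k$ is the standard simplex.
A point $x\in Q$ assigns to each element $v$ a distribution $x_v$ over the groups; the group sizes are not constrained.
An element $v$ is \emph{fractional} at $x$ if $x_v$ is not a vertex of $\Delta^{k-1}$.
Let $Q^{(r)}$ be the set of points with at most $r$ fractional elements; this is a union of faces of~$Q$.
For $a\in N$, define
\[
f_a(x)=\sum_{b\in N}u_a(b)\,\bar x_b,\qquad g_a(x)=\sum_{v\in M}u_a(v)\,\bar x_v .
\]
Up to a common additive constant, the coordinates of $f_a(x)+g_a(x)$ are agent $a$'s utilities for the $k$ fractional groups with their bundles.
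Our potential is the quadratic function
\[
\Phi(x)=\frac12\sum_{a\in N}\ip{\bar x_a}{f_a(x)}+\sum_{a\in N}\ip{\bar x_a}{g_a(x)}
-\frac{\sqrt r}{2n}\sum_{a\in N}\|g_a(x)\|^2-\frac\gamma2\sum_{v\in V}\bigl(1-\|x_v\|^2\bigr).
\]
The third term will make our bounds independent of $|M|$, and the fourth penalizes fractional elements.
By symmetry of the utilities, the gradient of $\Phi$ with respect to $x_a$ (within $W$) is
\[
y_a(x)=f_a(x)+g_a(x)+\gamma\bar x_a .
\]

Our first lemma says that a face with many fractional elements has many directions of convexity.

\begin{lemma}\label{lem:convex}
Let $\sigma$ be a face of $Q$ that is not contained in $Q^{(r)}$.
There is a linear space $L$ of dimension $2kt$, parallel to $\sigma$, such that $\Phi$ is convex on every translate of $L$.
\end{lemma}

\begin{proof}
Choose a set $S$ of $r$ elements that are fractional in the relative interior of $\sigma$.
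For each $v\in S$, choose a unit vector $\tau_v\in W$ parallel to the $v$-th factor of $\sigma$.
On directions of the form $(\alpha_v\tau_v)_{v\in S}$, the Hessian of $\Phi$ is $\alpha^{\top}(B-B'+\gamma I)\alpha$.
Here, $B$ comes from the first two terms of $\Phi$ and has entries in $[-1,1]$, while $B'$ comes from the third term and is positive semidefinite with diagonal entries at most $\sqrt r$.

The squares of the eigenvalues of $B$ sum to at most $r^2$, so at most $r/4$ of the eigenvalues are below $-2\sqrt r$.
The trace of $B'$ is at most $r\sqrt r$, so at most $r/4$ of its eigenvalues exceed $4\sqrt r$.
Since $\gamma=6\sqrt r$, the Hessian is nonnegative on a subspace of dimension $r/2=2kt$.
\end{proof}

Next, we define a continuous version of letting the envious agents move.
Let $\rho_{a,i}(x)=\max_j y_{a,j}(x)-y_{a,i}(x)$ be the \emph{regret} of agent $a$ for group $i$.
Let $\theta:\R\to[0,1]$ be $0$ on $(-\infty,3\mu]$, be $1$ on $[4\mu,\infty)$, and be linear in between.
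Omitting the argument $x$, define
\[
d_{a,i}=\theta(\rho_{a,i})\,x_{a,i},\qquad
\delta_a=\sum_{i\in[k]}d_{a,i},\qquad
\pi_{a,i}=\frac{\max\{\mu-\rho_{a,i},0\}}{\sum_{j\in[k]}\max\{\mu-\rho_{a,j},0\}}.
\]
The denominator is at least $\mu$, since some group has zero regret.
Let $h_a=\delta_a\pi_a-d_a$ for $a\in N$, and $h_v=0$ for $v\in M$.
Thus, $h$ moves a mass of $\delta_a$ of agent $a$ from groups with regret at least $3\mu$ to groups with regret at most $\mu$, and $x+h(x)\in Q$.
Finally, let
\[
\delta(x)=\sum_{a\in N}\delta_a(x),\qquad \psi(x)=\sum_{a\in N}\bigl(\bar x_a+h_a(x)\bigr)\in W .
\]
All of these functions are continuous, and $\psi(x)=0$ exactly when every group has fractional size $n/k$ at the point $x+h(x)$.

\begin{lemma}\label{lem:push}
If $\delta(x)\ge\mu$, then $x'=x+\frac{\mu}{\delta(x)}h(x)$ belongs to $Q$ and satisfies $\Phi(x')\ge\Phi(x)+\mu^2$.
\end{lemma}

\begin{proof}
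The point $x'$ lies between $x$ and $x+h(x)$, so it is in $Q$.
Each unit of moved mass reduces its regret by at least $2\mu$, so $\sum_a\ip{y_a}{h_a}\ge2\mu\delta$.
The vectors $\delta_a\pi_a$ and $d_a$ are nonnegative with coordinate sum $\delta_a$, so $\|h_a\|\le\sqrt2\,\delta_a$.
Since $\Phi$ is quadratic and no good is moved,
\begin{align*}
\Phi(x')-\Phi(x)
&=\frac\mu\delta\sum_a\ip{y_a}{h_a}
+\frac{\mu^2}{2\delta^2}\Bigl(\sum_{a,b}u_a(b)\ip{h_a}{h_b}+\gamma\sum_a\|h_a\|^2\Bigr)\\
&\ge2\mu^2-\frac{\mu^2}{2\delta^2}\Bigl(\sum_a\|h_a\|\Bigr)^2\ge\mu^2. \qedhere
\end{align*}
\end{proof}

\subsection{Finding a Nearly Stable Point with Equal Sizes}

The main lemma of this section is the following.

\begin{lemma}\label{lem:main}
There exists $x\in Q^{(r)}$ such that $\psi(x)=0$ and $\delta(x)<\mu$.
\end{lemma}

To prove it, we recall some equivariant topology.
Write $k=p^\ell$ with $p$ prime, and identify the $k$ group labels with the elements of $G=(\mathbb Z/p)^\ell$.
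Then $G$ acts on $Q$ and $W$ by translating the labels.
The functions $\Phi$ and $\delta$ are invariant, and $h$ and $\psi$ are equivariant.

We use \v Cech cohomology with coefficients in $\F_p$, and write $H^*_G(X)=H^*(EG\times_GX)$.
Let $e\in H^{k-1}(BG)$ be the mod~$p$ Euler class of the representation $W$.
Because $G$ is elementary abelian and fixes no nonzero vector of $W$, no power of $e$ vanishes \citep[see][]{Volovikov96,BZ17}.
For a compact $G$-space $X$, let
\[
\ind X=\sup\{j\ge0\mid \text{the image of $e^j$ in $H_G^*(X)$ is nonzero}\},
\]
with $\ind\emptyset=-1$.
The following properties are standard \citep{FH88}; we recall their proofs in Appendix~\ref{app:index}.

\begin{lemma}\label{lem:index}
Let $X$ and $Y$ be compact $G$-invariant subsets of $Q$, and let $j\ge1$.
\begin{enumerate}
\item[(a)] If there is a continuous equivariant map $X\to Y$, then $\ind X\le\ind Y$.
\item[(b)] If $\ind X\ge j$ and $\varphi:X\to W$ is continuous and equivariant, then $\ind\varphi^{-1}(0)\ge j-1$.
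\item[(c)] If $X$ is nonempty and its reduced cohomology vanishes in all degrees less than $j(k-1)$, then $\ind X\ge j$.
\item[(d)] If $Y\subseteq X$, $\ind X\ge j$, and $H^i(X,Y)=0$ for all $i\le j(k-1)$, then $\ind Y\ge j$.
\end{enumerate}
\end{lemma}

For $\lambda\in\R$, let $X_\lambda=\{x\in Q\mid\Phi(x)\ge\lambda\}$.
We first show that restricting to points with few fractional elements does not reduce the index in the range that we need.

\begin{lemma}\label{lem:skeleton}
If $1\le j\le2t$ and $\ind X_\lambda\ge j$, then $\ind(X_\lambda\cap Q^{(r)})\ge j$.
\end{lemma}

\begin{proof}
Let $Y=X_\lambda\cap Q^{(r)}$ and $s=2kt$.
Since $j(k-1)<s$, by Lemma~\ref{lem:index}(d) it suffices to show that $H^i(X_\lambda,Y)=H^i_c(X_\lambda\setminus Y)$ vanishes for $i<s$, where $H_c^*$ denotes cohomology with compact supports.
The space $X_\lambda\setminus Y$ is the disjoint union of the sets $X_\lambda\cap\sigma^\circ$, where $\sigma$ ranges over the faces not contained in $Q^{(r)}$ and $\sigma^\circ$ is the relative interior.
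Adding these sets in order of dimension and using the long exact sequence of an open subset, we see that it suffices to prove $H^i_c(X_\lambda\cap\sigma^\circ)=0$ for $i<s$ and each such $\sigma$.

Project $X_\lambda\cap\sigma^\circ$ along the space $L$ from Lemma~\ref{lem:convex}.
Each nonempty fiber has the form $D\setminus D'$, where $D$ is the intersection of $\sigma^\circ$ with a translate of $L$, and $D'=\{x\in D\mid\Phi(x)<\lambda\}$.
Both $D$ and $D'$ are open convex subsets of an $s$-dimensional affine space.
If $D'=\emptyset$, then $H_c^*(D\setminus D')$ is concentrated in degree $s$.
Otherwise, $H_c^*(D')\to H_c^*(D)$ is an isomorphism, so $H_c^*(D\setminus D')=0$.
Hence, no fiber has compactly supported cohomology in a degree below $s$.
By the Leray spectral sequence with compact supports \citep[Ch.~IV]{Bredon97}, neither does $X_\lambda\cap\sigma^\circ$.
\end{proof}

Next, we bound the range of levels in which the index drops from $2t$ to $t$.

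\begin{lemma}\label{lem:range}
Let $\lambda_0=-18k^{3/2}n^2/\sqrt t$.
Then $\ind X_{\lambda_0}\ge2t$.
On the other hand, if $\ind X_\lambda\ge t$, then $\lambda\le n^2/\sqrt t$.
\end{lemma}

\begin{proof}
Consider the $G$-invariant polytope
\[
\Pi=\{x\in Q\mid \bar x_a=0\text{ and }g_a(x)=0\text{ for all }a\in N\},
\]
which contains the center of $Q$.
Let $Y$ be the union of its faces of dimension at most $2t(k-1)$.
As a skeleton of a polytope, $Y$ satisfies the hypothesis of Lemma~\ref{lem:index}(c) with $j=2t$, so $\ind Y\ge2t$.

The conditions $g_a(x)=0$ amount to $n(k-1)$ linear equations.
Hence, a point of $\Pi$ with $m'$ fractional goods lies in the relative interior of a face of $\Pi$ of dimension at least $m'-n(k-1)$.
Every point of $Y$ therefore has at most $n+n(k-1)+2t(k-1)\le3kn$ fractional elements.
The first three terms of $\Phi$ vanish on $\Pi$, so on $Y$ we have
\[
\Phi\ge-\tfrac32\gamma kn=-18k^{3/2}n\sqrt t\ge\lambda_0 ,
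\]
where we use $t\le n$.
This proves the first claim.

For the second claim, let $\xi_1,\dots,\xi_t\in\R^N$ be orthonormal eigenvectors for the $t$ largest eigenvalues of the matrix $(u_a(b))_{a,b\in N}$.
The squares of its eigenvalues sum to at most $n^2$, so every remaining eigenvalue is at most $n/\sqrt t$.
Applying Lemma~\ref{lem:index}(b) $t$ times yields a point $x\in X_\lambda$ with $\sum_a\xi_j(a)\bar x_a=0$ for all $j\in[t]$.
Since $\|\bar x_a\|\le1$, the first term of $\Phi(x)$ is at most $n^2/(2\sqrt t)$.
Moreover, for each agent $a$,
\[
\ip{\bar x_a}{g_a(x)}-\frac{\sqrt r}{2n}\|g_a(x)\|^2\le\frac{n}{2\sqrt r}\le\frac n{2\sqrt t},
\]
and the last term of $\Phi$ is nonpositive.
Hence, $\lambda\le\Phi(x)\le n^2/\sqrt t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose that $\delta(x)\ge\mu$ for every $x\in Q^{(r)}$ with $\psi(x)=0$.
We claim that for $1\le j\le2t$,
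\[
\ind X_\lambda\ge j\quad\Longrightarrow\quad\ind X_{\lambda+\mu^2}\ge j-1 .
\]
Indeed, by Lemmas~\ref{lem:skeleton} and~\ref{lem:index}(b), the set $Z=\{x\in X_\lambda\cap Q^{(r)}\mid\psi(x)=0\}$ has index at least $j-1$.
Since $\delta\ge\mu$ on $Z$, Lemma~\ref{lem:push} gives a continuous equivariant map $Z\to X_{\lambda+\mu^2}$, and the claim follows from Lemma~\ref{lem:index}(a).

Starting from $\lambda_0$ and applying the claim $t$ times, we obtain $\ind X_{\lambda_0+t\mu^2}\ge t$.
However,
\[
\lambda_0+t\mu^2=\bigl(16k^2-18k^{3/2}\bigr)\frac{n^2}{\sqrt t}>\frac{n^2}{\sqrt t}
\]
for all $k\ge2$, contradicting Lemma~\ref{lem:range}.
\end{proof}

\subsection{Rounding}

To keep the group sizes exact, we use dependent rounding.

\begin{lemma}[\citealt{GKPS06}]\label{lem:gkps}
Suppose that $\hat x_a\in\Delta^{k-1}$ for each $a\in N$, and that $\sum_a\hat x_{a,i}=n/k$ for each $i\in[k]$.
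There is a random partition of $N$ into groups of size $n/k$ whose indicator variables $I_{a,i}$ satisfy $\Pr[I_{a,i}=1]=\hat x_{a,i}$ and
\[
\Pr[I_{a,i}=\beta\text{ for all }a\in S]\le\prod_{a\in S}\Pr[I_{a,i}=\beta]
\]
for all $i\in[k]$, $S\subseteq N$, and $\beta\in\{0,1\}$.
\end{lemma}

The last property implies that Hoeffding's inequality holds for nonnegative combinations of the variables $I_{a,i}$ with $i$ fixed.
(Expand the moment generating function in products of the $I_{a,i}$ for the upper tail, and of the $1-I_{a,i}$ for the lower tail.)

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $x$ be given by Lemma~\ref{lem:main}, and let $\hat x=x+h(x)$.
Assign the agents according to Lemma~\ref{lem:gkps}, and independently assign each good $v$ according to the distribution $\hat x_v$.
This yields a random outcome with indicator variables $I_{v,i}$.

Let $S$ be the set of at most $r$ elements that are fractional at $x$.
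Outside $S$, every good stays in its group under $x$, and each agent $b$ leaves her group with probability $\delta_b$.
Since $\delta(x)<\mu$, with probability more than $1/2$, fewer than $2\mu$ elements outside $S$ change groups.
Inside $S$, we have $\sum_{v\in S}|\hat x_{v,i}-x_{v,i}|\le\delta(x)<\mu$ for each $i$.
Let $\eta=\sqrt{r\ln(4nk)}$.
By Hoeffding's inequality, for each agent $a$ and group $i$,
\[
\Pr\Bigl[\Bigl|\sum_{v\in S}u_a(v)(I_{v,i}-\hat x_{v,i})\Bigr|>\eta\Bigr]\le\frac2{(4nk)^2}.
\]
By the union bound, there is thus an outcome $(C,A)$ in the support of our distribution such that
\begin{equation}\label{eq:round}
\Bigl|u_a(C_i\cup A_i)-\sum_{v\in V}u_a(v)x_{v,i}\Bigr|\le3\mu+\eta\qquad\text{for all }a\in N,\ i\in[k].
\end{equation}

Consider an agent $a\in C_i$.
We have $\hat x_{a,i}>0$, which forces $\rho_{a,i}(x)<4\mu$ by the definition of $h$.
By the definition of $y_a$, it follows that $\sum_vu_a(v)(x_{v,j}-x_{v,i})\le4\mu+\gamma$ for every $j$.
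Together with \eqref{eq:round}, this shows that her envy is at most
\[
10\mu+\gamma+2\eta=O\Bigl(\frac n{t^{3/4}}+\sqrt{t\log n}\Bigr).
\]
Choosing $t=\lceil n^{4/5}(\ln(4nk))^{-2/5}\rceil\in[n]$ completes the proof.
\end{proof}

\section{Symmetric Utilities: A Polynomial Lower Bound}
\label{sec:lower}

We now show that the constant guarantee of the goods-only model is out of reach, whether or not $k$ is a prime power.

\begin{theorem}\label{thm:lower}
For every fixed $k\ge2$ and every sufficiently large $n$ divisible by $k$, there is a friendship graph on $n$ agents in which every outcome has envy $\Omega(n^{1/4})$.
\end{theorem}

If agents with the same friends appear in every group, they must be nearly indifferent among the groups.
The size constraint forces this for one large class of agents.
Our construction passes the property on to $\Theta(\sqrt n)$ cliques, whose indifference is incompatible with a Hadamard structure.
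Errors accumulate as the property is passed on, so we use two levels of chains, with gates that reset the error between the levels.

\paragraph{The construction.}
Let $\kappa=4k$.
Let $q\ge4$ be the largest power of $4$ with $10k\kappa^8q^2<n$, and set $w=\sqrt q$ and $c=w/(16k)$.
Note that $c=\Theta(n^{1/4})$.
The graph is built from disjoint \emph{classes} of agents, which are independent sets unless stated otherwise.
To \emph{join} two sets is to add all edges between them.

A \emph{chain of scale $s$} consists of the following classes.
\begin{itemize}
\item Classes $P_1,\dots,P_{2w}$, with consecutive classes joined.
The \emph{head} $P_1$ has size $s$, and the others have size $\kappa s$.
\item For each $i\in[w]$, a \emph{gate} of size $\kappa^2s$ joined to $P_{2i}$, and a \emph{pendant} of size $\kappa^3s$ joined to this gate.
\end{itemize}
Each gate is also joined to its own \emph{input}, a class of size $\kappa^4s$ outside the chain.

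Take one \emph{upper chain} of scale $q$.
Its inputs are the heads of $w$ \emph{lower chains} of scale $\kappa^4q$.
The inputs of the lower chains are $w^2=q$ cliques $K_\alpha$ of size $\kappa^8q$, indexed by $\alpha\in\F_2^{\log_2q}$.
For each nonzero $\beta\in\F_2^{\log_2q}$, add a single agent $v_\beta$, and join her to every $K_\alpha$ with $\alpha\cdot\beta=1$.
Add a class $R$ of size $q$.

So far, there are at most $9q$ classes of size at most $\kappa^8q$ and fewer than $2q$ further agents, hence at most $10\kappa^8q^2<n/k$ agents in total.
The remaining agents form a class $F$.
Finally, join $R$ to every agent outside $R$, except for those in the head of the upper chain.

\paragraph{Propagating indifference.}
Suppose for contradiction that some outcome has envy at most $c$.
For a set $X$ of agents, let $\chi(X)=(|X\cap C_i|)_{i\in[k]}$, and let the \emph{spread} $\spr(X)$ be the difference between the largest and smallest coordinates of $\chi(X)$.
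Call $X$ \emph{full} if it meets every group.
For a class $X$, let $\Gamma(X)$ be the set of neighbors of its members; this includes $X$ itself when $X$ is a clique.
We will repeatedly use three facts.
\begin{enumerate}
\item[(i)] For disjoint $X$ and $Y$, we have $|\spr(X\cup Y)-\spr(X)|\le\spr(Y)\le|Y|$.
\item[(ii)] If $X\ne\emptyset$ and $\spr(X)\le|X|/k$, then $X$ is full.
Otherwise, one group would contain none of $X$ and another at least $|X|/(k-1)$ of its members.
\item[(iii)] If a class $X$ is full, then $\spr(\Gamma(X))\le c$.
This follows by considering a member of $X$ in a group that contains the fewest agents of $\Gamma(X)$.
\end{enumerate}
Fewer than $n/k$ agents lie outside $F$, so $F$ is full.
Since $\Gamma(F)=R$, we get $\spr(R)\le c$.
Consequently,
\begin{equation}\label{eq:full}
\spr(\Gamma(X)\setminus R)\le2c\qquad\text{for every full class }X.
\end{equation}

\begin{lemma}\label{lem:chain}
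Consider one of the chains, with scale $s$.
Suppose that each of its inputs, if full, has spread at most $2\kappa^2s$.
If the head is full, then the head has spread at most $q$, every input is full, and every gate has spread at most $2c$.
\end{lemma}

\begin{proof}
We will use $4cw\le q\le s$ and $8cw\le s$, both of which follow from $cw=q/(16k)$.

We first claim that if a gate $B$ is full, then its input $T$ is full and $\spr(B)\le2c$.
Let $D$ be the pendant of $B$, and let $P$ be the class of the chain to which $B$ is attached.
By \eqref{eq:full}, $\spr(P\cup D\cup T)\le2c$.
Hence,
\[
\spr(T)\le2c+\kappa s+\kappa^3s\le4\kappa^3s=|T|/k,
\]
so $T$ is full and $\spr(T)\le2\kappa^2s$.
This in turn gives
\[
\spr(D)\le2c+\kappa s+2\kappa^2s\le4\kappa^2s=|D|/k,
\]
so $D$ is full.
Applying \eqref{eq:full} to $D$ yields $\spr(B)\le2c$, as claimed.

Let $P_0=\Gamma(P_1)\setminus(P_2\cup R)$.
This set is empty for the upper chain and is a gate of the upper chain otherwise, so $|P_0|\le s$.
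Let $P_{2w+1}=\emptyset$.
We show by induction on $i\in[2w]$ that $P_i$ is full, and that $P_{i-1}$ and $P_i$ have spread at most $s+4c(i-1)$; note that this bound is at most $2s$.
The case $i=1$ is immediate.

Assume the statement for $i$.
Let $B$ be the gate attached to $P_i$ if $i$ is even, and let $B=\emptyset$ otherwise.
By \eqref{eq:full}, $\spr(P_{i-1}\cup P_{i+1}\cup B)\le2c$.
If $i$ is even, then $\spr(B)\le2c+2s+\kappa s\le4\kappa s=|B|/k$, so $B$ is full and the claim applies to it.
In either case, $\spr(B)\le2c$, and therefore
\begin{equation}\label{eq:step}
\spr(P_{i-1}\cup P_{i+1})\le4c .
\end{equation}
Thus, $\spr(P_{i+1})\le s+4ci\le2s$.
If $i<2w$, this is less than $|P_{i+1}|/k=4s$, so $P_{i+1}$ is full, completing the induction.

We have shown along the way that all gates are full, so the claim applies to each of them.
Finally, using \eqref{eq:step} for $i=2w,2w-2,\dots,2$ gives $\spr(P_1)\le4cw\le q$.
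\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $B_\alpha$ be the gate joined to $K_\alpha$, and let $Y_\alpha=\{v_\beta\mid\alpha\cdot\beta=1\}$.
Then $\Gamma(K_\alpha)\setminus R=K_\alpha\cup Y_\alpha\cup B_\alpha$.
If $K_\alpha$ is full, \eqref{eq:full} gives $\spr(K_\alpha)\le2c+q+|B_\alpha|\le2|B_\alpha|$.
Hence, the lower chains satisfy the hypothesis of Lemma~\ref{lem:chain} on inputs.
By that lemma, the head of a lower chain has spread at most $q$ whenever it is full, so the upper chain satisfies the hypothesis as well.

Since $\spr(R)\le c\le|R|/k$, the class $R$ is full.
Let $P$ be the head of the upper chain, so that $\Gamma(R)=N\setminus(R\cup P)$.
The groups have equal sizes, so $\spr(R\cup P)=\spr(\Gamma(R))\le c$.
Thus, $\spr(P)\le2c\le|P|/k$, and $P$ is full.
Applying Lemma~\ref{lem:chain} to the upper chain and then to the lower chains, we find that every $K_\alpha$ is full and $\spr(B_\alpha)\le2c$.
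By \eqref{eq:full},
\begin{equation}\label{eq:absorb}
\spr(K_\alpha\cup Y_\alpha)\le4c\qquad\text{for all }\alpha .
\end{equation}

Let $z_\beta\in W$ be the projection of $\chi(\{v_\beta\})$, so that $\|z_\beta\|^2=1-1/k\ge1/2$.
Let $b_\alpha=\sum_{\beta:\,\alpha\cdot\beta=1}z_\beta$, which is the projection of $\chi(Y_\alpha)$.
Each $v_\beta$ belongs to $q/2$ of the sets $Y_\alpha$, and each pair of these agents belongs to $q/4$ of them.
Therefore,
\[
\sum_\alpha\|b_\alpha\|^2=\frac q4\Bigl(\sum_\beta\|z_\beta\|^2+\Bigl\|\sum_\beta z_\beta\Bigr\|^2\Bigr)\ge\frac{q(q-1)}8 .
\]
By \eqref{eq:absorb}, the projection $\varepsilon_\alpha$ of $\chi(K_\alpha\cup Y_\alpha)$ satisfies $\|\varepsilon_\alpha\|^2\le4kc^2$.
Hence,
\[
\ip{b_\alpha}{\chi(K_\alpha)}=\ip{b_\alpha}{\varepsilon_\alpha}-\|b_\alpha\|^2\le2kc^2-\tfrac12\|b_\alpha\|^2 .
\]

The utility of $v_\beta$ for her own group, minus her average utility over all groups, is at least $-c$.
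This difference equals $\ip{z_\beta}{\chi(R)}+\sum_{\alpha:\,\alpha\cdot\beta=1}\ip{z_\beta}{\chi(K_\alpha)}$, and its first term is at most $\spr(R)\le c$.
Summing over $\beta$, we obtain
\[
-2c(q-1)\le\sum_\alpha\ip{b_\alpha}{\chi(K_\alpha)}\le2kc^2q-\frac{q(q-1)}{16}.
\]
Dividing by $q-1\ge q/2$ gives
\[
\frac q{16}\le2c+4kc^2=\frac{\sqrt q}{8k}+\frac q{64k}\le\frac q{32}+\frac q{128},
\]
a contradiction.
Thus, every outcome has envy greater than $c=\Theta(n^{1/4})$.
\end{proof}

For $k=2$, our two theorems give the following bounds for the problem of \citet{BS02}.

\begin{corollary}\label{cor:bisection}
Let $n$ be even.
Every graph on $n$ vertices has a bisection in which each vertex $v$ has at least $d(v)/2-O(n^{2/5}\log^{3/10}n)$ neighbors in the opposite part.
For large $n$, there is a graph on $n$ vertices in which every bisection has a vertex $v$ with at most $d(v)/2-\Omega(n^{1/4})$ neighbors in the opposite part.
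Both statements also hold for neighbors in the same part.
\end{corollary}

\begin{proof}
The statements for the same part are Theorems~\ref{thm:upper} and~\ref{thm:lower}.
If a vertex has $d_{\mathrm{in}}$ neighbors in its own part and $d_{\mathrm{out}}$ in the opposite part, then in the complement graph these numbers become $n/2-1-d_{\mathrm{in}}$ and $n/2-d_{\mathrm{out}}$.
Their difference thus changes sign, up to an additive~$1$, which gives the statements for the opposite part.
\end{proof}

\section{General Utilities: A Tight Bound}
\label{sec:general}

Lastly, we show that the symmetry assumption in Theorem~\ref{thm:upper} cannot be dropped.
The upper bound below is the usual discrepancy argument \citep[cf.][]{MS22,LMNS23}.

\begin{theorem}\label{thm:general}
For every fixed $k\ge2$, every instance has an outcome with envy $O(\sqrt n)$.
For every sufficiently large $n$ divisible by $k$, there is an instance with no goods and values in $\{0,1\}$ in which every outcome has envy $\Omega(\sqrt n)$.
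\end{theorem}

\begin{proof}
The multicolor version of Spencer's theorem \citep{Spencer85,DS03} states that for any $n+1$ additive functions with values in $[0,1]$ on single elements, there is a partition into $k$ parts on which each function is within $O(\sqrt n)$ of $1/k$ of its total.
Apply this to the functions $u_a$ and the function that counts agents.
Moving $O(\sqrt n)$ agents then equalizes the group sizes, and the resulting envy is $O(\sqrt n)$.

For the lower bound, choose independent uniform signs $S_{ab}=-S_{ba}$ for all pairs of distinct agents, let $S_{aa}=0$, and let $u_a(b)=(1+S_{ab})/2$ for $a\ne b$.
Fix a partition into groups of size $s=n/k$.
For $a\in C_i$ with $i\in\{1,2\}$, let
\[
D_a=\sum_{b\in C_i}S_{ab}-\sum_{b\in C_{3-i}}S_{ab}.
\]
Since $S$ is skew-symmetric, these $2s$ numbers sum to zero.
If the envy is at most $c$, then each of them is at least $-2c$, so $\sum_a|D_a|\le8cs$.
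In that case, at least half of the agents in $C_1$ satisfy $|D_a|\le16c$.

Condition on the signs within $C_1$.
The variables $D_a$ for $a\in C_1$ are then independent, and each is a constant plus a sum of $s$ independent signs.
Hence, each satisfies $|D_a|\le16c$ with probability at most $\zeta=(16c+1)/\sqrt s$.
For $\zeta\le1$, the union bound shows that some partition has envy at most $c$ with probability at most $k^{ks}\,2^s\,\zeta^{s/2}$.
This is less than $1$ when $\zeta<1/(4k^{2k})$, which allows $c=\Omega(\sqrt n)$.
\end{proof}

\section{Conclusion}

We have examined variable groups in which agents value both goods and one another.
Unlike in the goods-only model, the unavoidable envy is polynomial in the number of agents.
It is $\Theta(\sqrt n)$ in general, but for symmetric utilities and a prime-power number of groups, it lies between $\Omega(n^{1/4})$ and $\widetilde O(n^{2/5})$.
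Discrepancy theory therefore does not give the right answer for friendship networks.

The most immediate open problem is to determine the exponent in the symmetric case.
Our upper bound also uses the prime-power assumption in an essential way, and we do not know whether it holds for, say, six groups.
Since its proof is topological, it would be interesting to know whether envy $o(\sqrt n)$ can be achieved in polynomial time.
Finally, one could ask for similar guarantees when the utilities for goods are unbounded or non-additive, with envy measured by the number of elements to be removed.

\appendix

\section{Proof of Lemma~\ref{lem:index}}
\label{app:index}

Write $X_G=EG\times_GX$ and $d=j(k-1)$.
The image of $e$ in $H^*_G(X)$ is the Euler class of the vector bundle $(X\times W)_G\to X_G$.
This bundle is orientable when $p$ is odd, since $G$ then has odd order.

\smallskip\noindent
(a) An equivariant map induces a homomorphism $H_G^*(Y)\to H_G^*(X)$ that sends each power of $e$ to the same power of $e$.

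\smallskip\noindent
(b) Let $Z=\varphi^{-1}(0)$.
The map $\varphi$ defines a section of the bundle that is nowhere zero over the open set $X_G\setminus Z_G$, so $e$ vanishes there.
If $e^{j-1}$ vanished on $Z_G$, then by continuity of \v Cech cohomology it would vanish on an open neighborhood of $Z_G$.
These two open sets cover $X_G$, so the product $e^{j-1}\cdot e$ would vanish on $X_G$, contradicting $\ind X\ge j$.

\smallskip\noindent
(c) In the spectral sequence of the fibration $X\to X_G\to BG$, rows $1,\dots,d-1$ vanish, so no differential reaches the term $H^d(BG)$ in the bottom row.
Hence, $H^d(BG)\to H^d_G(X)$ is injective, and $e^j$ has nonzero image.

\smallskip\noindent
(d) The relative version of the same spectral sequence has $E_2$-term $H^*(G;H^*(X,Y))$, so $H^d_G(X,Y)=0$.
By the long exact sequence of the pair, $H_G^d(X)\to H_G^d(Y)$ is injective, and $e^j$ remains nonzero on $Y$. \qed

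\end{document}
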